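\documentclass[a4paper,10pt]{amsart}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\aA}{\mathcal{A}}
\newcommand{\hH}{\mathcal{H}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\pP}{\mathcal{P}}
\newcommand{\qQ}{\mathcal{Q}}
\newcommand{\sPic}{\mathcal{P}ic}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sExt}{\mathcal{E}xt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\coker}{coker}
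\DeclareMathOperator{\Spec}{Spec}

\title[Le Potier pairs via truncation of derived duals]
{Le Potier pairs on Calabi-Yau 4-folds \\ via truncation of derived duals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cao and Toda proved that moduli spaces of Le Potier stable pairs of dimension
one on a Calabi-Yau 4-fold are open in the moduli stack of complexes with
trivial determinant. We give a short proof of their theorem by constructing the
inverse map on families. The derived dual of such a pair has no cohomology in
degree one, so the local criterion of flatness allows us to recover the pair by
truncation, over any base. The argument works on every smooth projective variety,
for all pairs supported in codimension at least three, and without fixing the
determinant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background on pairs as complexes}
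Let $X$ be a smooth projective variety. A coherent sheaf $F$ with a section $s$
determines a complex
\begin{align*}
I=(\oO_X \stackrel{s}{\to} F)
\end{align*}
in degrees $0$ and $1$. Virtual classes on moduli spaces of pairs are usually
obtained from the deformation theory of $I$ in the derived category, so one has
to know that pairs and their complexes have the same moduli.
Pandharipande-Thomas (PT)~\cite{PT} proved this on 3-folds, when $F$ is pure of
dimension one and $\coker(s)$ has dimension zero. Cao-Toda~\cite{CT} found that
on Calabi-Yau (CY) 4-folds it holds for all values of Le Potier's stability
parameter~\cite{LeP}.

\subsection{$Z_t$-stable pairs on CY 4-folds}\label{sec:intro:stable}
Let $X$ be a smooth projective CY 4-fold with an ample divisor $\omega$. The
slope of a non-zero sheaf $G$ of dimension at most one is
$\mu(G)=\chi(G)/(\omega\cdot[G])$, read as $\infty$ if $G$ has dimension zero.
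Given $t\in\mathbb{R}$, a pair $(F,s)$ with $\dim F\leqslant 1$ is
\textit{$Z_t$-stable} when
\begin{enumerate}
\item every non-zero subsheaf of $F$ has slope less than $t$,
\item every non-zero quotient of $\coker(s)$ has slope greater than $t$.
\end{enumerate}
Note that (i) forces $F$ to be pure. We write $P_n^t(X,\beta)$ for the moduli
space of these pairs with $[F]=\beta$ and $\chi(F)=n$. We write $\mM$ for the
stack of perfect complexes on $X$ without negative self-extensions, and $\mM_0$
for the stack of such complexes with trivialized determinant.

The following is \cite[Thm.~1.1]{CT}. The $\mathrm{DT}_4$ invariants of that
paper, and hence its wall-crossing conjecture, rest on it.

\begin{thm}\label{intro:thm1}\emph{(Theorem~\ref{thm:stable})}
For all $t\in\mathbb{R}$, $\beta\in H_2(X,\mathbb{Z})$ and $n\in\mathbb{Z}$, the
morphism
\begin{align*}
P_n^t(X,\beta)\to\mM_0,\quad (F,s)\mapsto(\oO_X\stackrel{s}{\to}F)
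\end{align*}
is an open immersion.
\end{thm}

The aim of this paper is a simpler proof of Theorem~\ref{intro:thm1}.

\subsection{Truncation of the derived dual}
We deduce Theorem~\ref{intro:thm1} from a statement which involves no stability,
no determinant and no CY condition.

\begin{thm}\label{intro:thm2}\emph{(Theorem~\ref{thm:open})}
Let $X$ be a smooth projective variety. The stack of morphisms $L\to F$, where
$L$ is a line bundle and $F$ is a coherent sheaf supported in codimension at
least three, is an open substack of $\mM$.
\end{thm}

The inverse map sends a family of complexes $E$ to
\begin{align}\label{intro:inverse}
L=\hH^0(E^{\vee})^{\vee},\quad F=\Cone(E\to L).
\end{align}
This works in families for the following reason. If a fibre of a perfect complex
has no cohomology in degrees $\pm1$, then $\hH^0$ of the complex is flat near that
fibre and commutes with restriction to it (Lemma~\ref{lem:gap}). We apply this
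fact twice: to $E^{\vee}$, which produces $L$, and to the cone, which produces $F$.

\subsection{Relation to earlier works}
The proof in \cite[Sect.~2.1,~2.2]{CT} has four parts. Pairs are first identified
with D0-D2-D8 bound states. In the relevant class these are then identified,
through the Bogomolov-Gieseker inequality, with objects of a tilt of $\Coh(X)$.
Openness of the tilted heart is taken from~\cite{Tod08, AB}. Finally the
deformation-obstruction theories of pairs and of complexes are compared. None of
the four is used here. The insight that the theorem comes from the vanishing of
$\Ext^{\leqslant 2}(F,\oO_X)$ is due to Cao and Toda, and we use the local form of
this vanishing.

For a single PT pair, the recovery of $F$ as the cone of a generator of
$\sHom(I,\oO_X)$ is due to Pandharipande and Thomas~\cite[Sect.~1.4]{PT}. Their
argument in families~\cite[Thm.~2.7]{PT} runs over nilpotent thickenings, and uses
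a lemma of Koll\'ar on double duals. Pairs of dimension two were treated by
Gholampour-Jiang-Lo~\cite{GJL}, in terms of polynomial stability, and by
Bae-Kool-Park~\cite{BKP}, through an infinitesimal lifting property.

The closest recent work that we know is Karpov's~\cite[App.~A.3]{Kar}, on analytic
families of PT pairs on CY 4-folds. He refers to \cite{CT} in the projective
algebraic case. In the analytic case he reconstructs the pair from the
trivialization of the determinant, by an extension argument across a closed subset
with fibres of dimension at most one. In (\ref{intro:inverse}) the morphism
$E\to L$ is the dual of a truncation map. It is therefore defined everywhere from
the start, and there is no subset to control and nothing to extend. The flatness
criterion, which is needed for the cone in any case, also constructs the morphism.
Determinants enter only at the end, when we pass to a fibre of $\det$.

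Lemma~\ref{lem:gap} is a standard base change statement
(cf.~\cite[Sect.~1]{AK} for local Ext sheaves), and Lemma~\ref{lem:stable} is the
usual Quot scheme argument (cf.~\cite[Prop.~2.3.1]{HL}). We prove both. Our
contribution is the observation that, in codimension at least three,
Lemma~\ref{lem:gap} is enough to carry out the reconstruction of Pandharipande and
Thomas in families.

\subsection{Notation and convention}
We work over $\mathbb{C}$. All our stacks are Artin stacks locally of finite type,
so it suffices to evaluate them on schemes $T$ of finite type. The letter $b$
denotes a closed point of $T$. A statement holds \textit{near $b$} if it holds after
replacing $T$ by an open neighbourhood of $b$. As $X$ is proper, every open subset
of $X\times T$ containing $X\times\{b\}$ contains $X\times T'$ for some such
neighbourhood $T'$.

For a perfect complex $K$ on $X\times T$, we write $\hH^i(K)$ for its cohomology
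sheaves, $K_b$ for its derived restriction to $X\times\{b\}$, and $K^{\vee}$ for
its derived dual. We have $(K^{\vee})_b=(K_b)^{\vee}$ and $K^{\vee\vee}=K$. As $X$
is smooth, $T$-flat coherent sheaves on $X\times T$ are perfect.

\section{Definitions}
In this section and the next, $X$ is any smooth projective variety.

\subsection{Moduli stacks of complexes and pairs}
The $T$-valued points of $\mM$ are the perfect complexes $E$ on $X\times T$ with
$\Ext^{<0}(E_b,E_b)=0$ for all $b$. This is an Artin stack locally of finite
type~\cite{Lie}. Let $\sPic$ be the stack of line bundles on $X$. Then
\begin{align*}
\mM_0:=\mM\times_{\det,\,\sPic,\,\oO_X}\Spec\mathbb{C}.
\end{align*}

\begin{defi}
A twisted pair over $T$ is a morphism $s\colon L\to F$ on $X\times T$, where $L$ is
a line bundle and $F$ is a $T$-flat coherent sheaf whose fibres are supported in
codimension at least three. We view it as a complex in degrees $0$ and $1$.
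Morphisms of twisted pairs are chain maps.
\end{defi}

Let $\qQ$ be the stack of twisted pairs. Let $\pP$ be the stack of pairs, defined
in the same way but with $L=\oO_{X\times T}$, and with isomorphisms equal to the
identity on $\oO_{X\times T}$. It is affine and of finite type over an open
substack of the stack of coherent sheaves. We have an isomorphism
\begin{align}\label{eq:product}
\sPic\times\pP\stackrel{\sim}{\to}\qQ,\quad (L,I)\mapsto L\otimes I.
\end{align}

We recall how the morphism $\pP\to\mM_0$ is defined. For a pair
$I=(\oO_{X\times T}\to F)$, the line bundle $\det I$ is canonically trivial off the
support of $F$. By flatness of $X\times T\to T$, the depth of $\oO_{X\times T}$
along this support is at least three. So the trivialization extends uniquely to
$X\times T$, and by uniqueness it is compatible with isomorphisms and base change.

\subsection{Review of depth and flatness}
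We use two facts of commutative algebra. First, a coherent sheaf $G$ on $X$
supported in codimension at least three satisfies (see \cite[Prop.~1.1.6]{HL})
\begin{align}\label{eq:vanish}
\hH^i(G^{\vee})=\sExt^i(G,\oO_X)=0,\quad i\leqslant 2.
\end{align}
The second is the local criterion of flatness, together with the openness of the
flat locus~\cite[Thm.~22.5,~24.3]{Mat}:
\begin{itemize}
\item[$(\ast)$] Let $u\colon M\to N$ be a morphism of coherent sheaves on an open
subset of $X\times T$, with $N$ flat over $T$. If the restriction of $u$ to the
fibre over $b$ is injective, then on a neighbourhood of this fibre $u$ is injective
and $\coker(u)$ is $T$-flat.
\end{itemize}

\begin{lem}\label{lem:gap}
Let $K$ be a perfect complex on $X\times T$.
\begin{enumerate}
\item If $\hH^i(K_b)=0$, then $\hH^i(K)=0$ near $b$.
\item If $\hH^{-1}(K_b)=\hH^{1}(K_b)=0$, then $\hH^0(K)$ is $T$-flat near $b$, and
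the natural map $\hH^0(K)_b\to\hH^0(K_b)$ is an isomorphism.
\end{enumerate}
\end{lem}
\begin{proof}
We may take $T$ affine, and represent $K$ by a bounded complex of vector bundles.
Setting $C^i=\coker(K^{i-1}\to K^i)$, we have exact sequences
\begin{align}\label{eq:four}
0\to\hH^i(K)\to C^i\stackrel{u^i}{\to}K^{i+1}\to C^{i+1}\to0.
\end{align}
Cokernels commute with restriction, so the kernel of $u^i|_{X\times\{b\}}$ is
$\hH^i(K_b)$. If it vanishes, then by $(\ast)$ we have $\hH^i(K)=0$ and $C^{i+1}$ is
flat near $b$. This proves (i). It also shows that $C^i$ is flat near $b$, being the
kernel of a surjection of flat sheaves.

In (ii), the cases $i=-1$ and $i=1$ show that $C^0$ and $C^1$ are flat near $b$.
Thus the last three terms of (\ref{eq:four}) for $i=0$ are flat. Hence so is the
first, and the sequence remains exact on $X\times\{b\}$.
\end{proof}

\section{Moduli stacks of pairs in the derived category}

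\subsection{Morphisms of pairs}

\begin{prop}\label{prop:hom}
Let $I=(L\stackrel{s}{\to}F)$ and $J=(L'\stackrel{s'}{\to}F')$ be twisted pairs over
$T$. Then $\Ext^{<0}(I,J)=0$, and every morphism $I\to J$ in the derived category
comes from a unique chain map.
\end{prop}
\begin{proof}
By (\ref{eq:vanish}) and Lemma~\ref{lem:gap}~(i), the complex $F^{\vee}$ has no
cohomology in degrees at most two. So $\Ext^q(F,L')=0$ for $q\leqslant2$. These
groups lie in the column $p=-1$ of the spectral sequence
\begin{align*}
E_1^{p,q}=\bigoplus_i\Ext^q(I^i,J^{i+p})\Rightarrow\Ext^{p+q}(I,J),
\end{align*}
which is concentrated in $|p|\leqslant1$, $q\geqslant0$. Hence $E_1^{0,0}$ is the only
non-zero term of total degree at most zero. It follows that $\Ext^{<0}(I,J)=0$, and
that $\Hom(I,J)$ is the kernel of
\begin{align*}
d_1\colon\Hom(L,L')\oplus\Hom(F,F')\to\Hom(L,F'),\quad (f,g)\mapsto s'f-gs.
\end{align*}
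This kernel is the set of chain maps.
\end{proof}

Therefore passing to the derived category defines a morphism of stacks
\begin{align*}
\Phi\colon\qQ\to\mM,
\end{align*}
which is fully faithful on $T$-valued points for every $T$.

\subsection{Reconstruction of pairs}

\begin{prop}\label{prop:reconstruct}
Let $E$ be a perfect complex on $X\times T$. If $E_b$ is isomorphic in the derived
category to a twisted pair $(L_0\to F_0)$, then near $b$ the complex $E$ is
isomorphic to a twisted pair over $T$.
\end{prop}
\begin{proof}
The distinguished triangle $E_b\stackrel{a_0}{\to}L_0\to F_0$ dualizes to
\begin{align*}
F_0^{\vee}\to L_0^{\vee}\stackrel{a_0^{\vee}}{\to}E_b^{\vee}.
\end{align*}
By (\ref{eq:vanish}), the map $a_0^{\vee}$ is an isomorphism on $\hH^i$ for
$i\leqslant1$. That is,
\begin{align}\label{eq:gap}
\hH^{<0}(E_b^{\vee})=0,\quad \hH^0(E_b^{\vee})\cong L_0^{\vee},\quad
\hH^1(E_b^{\vee})=0.
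\end{align}
We apply Lemma~\ref{lem:gap} to $E^{\vee}$. Near $b$ we get $\hH^{<0}(E^{\vee})=0$,
and the sheaf $N:=\hH^0(E^{\vee})$ is $T$-flat with
$N_b\stackrel{\sim}{\to}\hH^0(E_b^{\vee})$. A lift of a local generator of the line
bundle $N_b$ gives a local map $\oO_{X\times T}\to N$, which is surjective by
Nakayama's lemma and injective by $(\ast)$. So $N$ is a line bundle near $b$.

Set $L:=N^{\vee}$, and let
\begin{align*}
a\colon E\to L
\end{align*}
be the dual of the truncation map $N=\tau_{\leqslant0}(E^{\vee})\to E^{\vee}$. Both
$a_b^{\vee}$ and $a_0^{\vee}$ identify their sources with
$\tau_{\leqslant0}(E_b^{\vee})$. Hence $a_b$ and $a_0$ differ by an isomorphism
$L_b\cong L_0$, and
\begin{align*}
\Cone(a)_b\cong\Cone(a_0)\cong F_0.
\end{align*}
We now apply Lemma~\ref{lem:gap} to $\Cone(a)$. Near $b$ it is isomorphic to a
$T$-flat sheaf $F$ with $F_b\cong F_0$. The nearby fibres of $F$ have the Hilbert
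polynomial of $F_0$, so they are supported in codimension at least three. The
distinguished triangle $E\to L\to F$ gives $E\cong(L\to F)$.
\end{proof}

\begin{thm}\label{thm:open}
The morphism $\Phi\colon\qQ\to\mM$ is an open immersion.
\end{thm}
\begin{proof}
Take $E\in\mM(T)$. Let $U\subset T$ be the union of the open subsets over which $E$
is isomorphic to a twisted pair, and let $g\colon S\to T$ be a morphism of schemes
of finite type. If the pull-back of $E$ lifts to $\qQ(S)$, then $g$ sends all closed
points into $U$ by Proposition~\ref{prop:reconstruct}, so $g$ factors through $U$.
Conversely, if $g$ factors through $U$, then lifts exist locally on $S$. They are
unique up to unique isomorphism by Proposition~\ref{prop:hom}, so they glue to a
unique lift. Thus $\qQ\times_{\mM}T=U$.
\end{proof}

\begin{rmk}
If $F_0$ is supported in codimension exactly two, as for curves on 3-folds, then
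$\hH^1(E_b^{\vee})\cong\sExt^2(F_0,\oO_X)\neq0$ and (\ref{eq:gap}) fails. So our
argument does not cover the codimension two results of \cite{PT, GJL, BKP}, which
impose conditions on the cokernel of the section.
\end{rmk}

\subsection{Fixing the determinant}

\begin{cor}\label{cor:det}
The morphism $\pP\to\mM_0$ is the base change of $\Phi$ along $\mM_0\to\mM$. In
particular, it is an open immersion.
\end{cor}
\begin{proof}
A pair $I$ has rank one and trivialized determinant, so
$\det(L\otimes I)\cong L\otimes\det I\cong L$, functorially in $(L,I)$. Under
(\ref{eq:product}), the morphism $\det\circ\,\Phi$ is therefore the projection
$\sPic\times\pP\to\sPic$. Its fibre over $\oO_X$ is $\pP$.
\end{proof}

\section{Pairs on CY 4-folds}
From now on $(X,\omega)$ is a polarized smooth projective 4-fold, for instance a CY
4-fold. Then $\pP$ parametrizes all pairs $(F,s)$ with $F$ in the category
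$\Coh_{\leqslant1}(X)$ of sheaves of dimension at most one. The condition
$([F],\chi(F))=(\beta,n)$ defines an open and closed substack
$\pP(\beta,n)\subset\pP$.

\subsection{Moduli spaces of $Z_t$-stable pairs}

\begin{lem}\label{lem:stable}
For every $t\in\mathbb{R}$, the $Z_t$-stable pairs form an open substack of
$\pP(\beta,n)$ with trivial stabilizers.
\end{lem}
\begin{proof}
For $G\in\Coh_{\leqslant1}(X)$, put $d(G)=\omega\cdot[G]$ and
$\theta(G)=\chi(G)-t\,d(G)$. The function $\theta$ is additive and depends only on
the Hilbert polynomial. For $G\neq0$ it has the sign of $\mu(G)-t$.

Let $(F,s)$ be a family in $\pP(\beta,n)$ over $T$. Condition (i) of
Section~\ref{sec:intro:stable} fails at $b$ exactly when $F_b$ has a quotient $G$
with $\theta(G)\leqslant n-t\,(\omega\cdot\beta)$ whose Hilbert polynomial differs
from that of $F_b$. Condition (ii) fails exactly when $\coker(s)|_{X\times\{b\}}$
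has a quotient $G$ with $\theta(G)\leqslant0$ and non-zero Hilbert polynomial.

In both cases $G$ is a quotient of $F_b$, so
$0\leqslant d(G)\leqslant\omega\cdot\beta$, and $\chi(G)$ is bounded above. Choose $m$
with $H^1(F_b(m\omega))=0$ for all $b$. The kernel of $F_b\to G$ has dimension at
most one, so $H^1(G(m\omega))=0$ and $\chi(G)\geqslant-m\,d(G)$. Hence only finitely
many Hilbert polynomials occur. The non-stable locus is thus the union of the images
of finitely many relative Quot schemes of $F$ and of $\coker(s)$. These are proper
over $T$ (see \cite[Thm.~2.2.4]{HL}), so the locus is closed.

If $g$ is an automorphism of a $Z_t$-stable pair $(F,s)$ on $X$, then the image of
$g-\mathrm{id}$ is both a subsheaf of $F$ and a quotient of $\coker(s)$. By (i) and
(ii) it is zero.
\end{proof}

This open substack is the fine moduli space $P_n^t(X,\beta)$.

\begin{thm}\label{thm:stable}
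For all $t$, $\beta$ and $n$, the morphism $P_n^t(X,\beta)\to\mM_0$ is an open
immersion.
\end{thm}
\begin{proof}
It is the composition of $P_n^t(X,\beta)\to\pP$ and $\pP\to\mM_0$, which are open
immersions by Lemma~\ref{lem:stable} and Corollary~\ref{cor:det}.
\end{proof}

\subsection{D0-D2-D8 bound states}
The proof of Theorem~\ref{intro:thm1} is complete. We finish by recovering the
description of the image in \cite[Thm.~2.4]{CT}. Let $\aA_X$ be the extension closure
of $\oO_X$ and $\Coh_{\leqslant1}(X)[-1]$ in the derived category. Let
$\underline{\aA}_X^{1}\subset\mM_0$ be the substack of families whose fibres are rank
one objects of $\aA_X$.

\begin{cor}
The substack $\underline{\aA}_X^{1}\subset\mM_0$ is open, and
$\pP\to\underline{\aA}_X^{1}$ is an isomorphism.
\end{cor}
\begin{proof}
Pairs are rank one objects of $\aA_X$. By Corollary~\ref{cor:det}, it suffices to
show that every rank one object $E\in\aA_X$ is isomorphic to a pair. Such an $E$ is
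an iterated extension in which $\oO_X$ occurs exactly once. Grouping the factors on
either side of $\oO_X$ gives distinguished triangles
\begin{align*}
F_1[-1]\to E_1\to\oO_X,\quad E_1\to E\to F_2[-1],\quad
F_1,F_2\in\Coh_{\leqslant1}(X).
\end{align*}
We have $\Ext^2(F_2,\oO_X)=0$ by (\ref{eq:vanish}), so $E_1\to\oO_X$ extends to a
morphism $a\colon E\to\oO_X$. The octahedral axiom yields a distinguished triangle
$F_1\to\Cone(a)\to F_2$. Hence $F:=\Cone(a)$ lies in $\Coh_{\leqslant1}(X)$, and
$E\cong(\oO_X\to F)$.
\end{proof}

\end{document}
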